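\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\bQ}{\bar{\mathbb Q}}
\newcommand{\HH}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{On Gantert's formula for measurable diffusions\\ and for general continuous martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
Gantert conjectured that the specific relative entropy of a continuous martingale is an explicit functional of its quadratic variation. Apart from special examples, this has been proved for diffusions with smooth, uniformly elliptic coefficients. We prove it for any two time-homogeneous martingale diffusions in $\R^d$ whose coefficients are bounded, uniformly elliptic and merely measurable. We then show that the formula holds for \emph{every} continuous square-integrable martingale, with no Markov, ellipticity or regularity assumption, once a set of mesh sizes of density zero is discarded. An exceptional set is unavoidable, even for a time-homogeneous diffusion on the line with a smooth, bounded and strictly positive coefficient.

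\section{Introduction}

Fix $d\geq1$ and $x\in\R^d$. Let $X$ be the canonical process on $\mathcal C=C([0,1],\R^d)$ and $(\mathcal F_t)$ its filtration. We write $\mathcal M^2$ for the set of laws under which $X$ is a square-integrable martingale starting at $x$, and $\W\in\mathcal M^2$ for Wiener measure. We shall observe paths on uniform grids of arbitrary mesh, so for every \emph{real} $n\geq 1$ we put
$$\mathcal F^n\coloneqq\sigma\big(X_{k/n}:k=0,1,\dots,\lfloor n\rfloor\big).$$

\begin{defi}
For probability measures $\Q,\PP$ on $\mathcal C$ let
$$h_n(\Q\,|\,\PP)\coloneqq\frac1n\,\HH(\Q\,|\,\PP)\vert_{\mathcal F^n},$$
where $\HH(\Q\,|\,\PP)\vert_{\mathcal F^n}$ is the relative entropy of the restrictions to $\mathcal F^n$. If $h_n(\Q\,|\,\PP)$ converges as $n\to\infty$ through the integers, the limit $h(\Q\,|\,\PP)$ is called the specific relative entropy of $\Q$ with respect to $\PP$.
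\end{defi}

For $\Q\in\mathcal M^2$ let $d\qv X_t=\Sigma_t\,dt+d\qv X^{\perp}_t$ be the Lebesgue decomposition of the matrix-valued quadratic variation, and set
$$F(A)\coloneqq\tfrac12\{\tr A-d-\log\det A\},\qquad
G(\Q)\coloneqq\E_\Q\left[\int_0^1F(\Sigma_t)\,dt+\tfrac12\tr\qv X^\perp_1\right]\in[0,\infty].$$

\begin{rem}$ $
\begin{enumerate}
\item On Wiener space the specific relative entropy is due to Gantert \cite{Ga91}, who showed that $G(\Q)$ is a lower bound for $h(\Q\,|\,\W)$ when $d=1$ and $\qv X^\perp=0$. F\"ollmer \cite{Fo22,Fo22a} allowed for a singular part and deduced transport inequalities. Backhoff and Bellotto \cite{BaBe24} extended Gantert's bound to $\R^d$ and identified it as the convex lower semicontinuous envelope of the specific relative entropy.
\item Gantert's conjecture is that the bound is an equality. Some restriction is needed: if $X_1$ has a singular law, as for the win-martingale of Backhoff-Veraguas and Beiglb\"ock \cite{BaBei24}, then $h_n(\Q\,|\,\W)=\infty$ for every integer $n$, although $G(\Q)$ may be finite.
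\end{enumerate}
\end{rem}

We first consider martingale diffusions
\begin{equation}\label{eq:sde}
dM_t=a(M_t)^{1/2}\,dB_t,\qquad dN_t=b(N_t)^{1/2}\,dB_t,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion.

\begin{assu}\label{assu}
The coefficients $a,b$ are Borel maps from $\R^d$ to the symmetric $d\times d$ matrices, with eigenvalues in $[\delta,1/\delta]$ for some $\delta\in(0,1)$. The families $(\Q^y)_{y\in\R^d}$ and $(\PP^y)_{y\in\R^d}$, indexed by the starting point, are time-homogeneous Markov families of laws of weak solutions to the first and the second equation in \eqref{eq:sde}, respectively.
\end{assu}

Such families always exist \cite{Kr73}. For $d\geq3$ weak uniqueness can fail \cite{Na97}, and then any choice of Markov families is allowed. Our first main result is the following.

\begin{thm}\label{thm:diff}
Under Assumption \ref{assu},
\begin{itemize}
\item[(i)] $h(\Q^x\,|\,\PP^x)$ exists, and is even the limit of $h_n(\Q^x\,|\,\PP^x)$ through real $n$;
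\item[(ii)] it is given by
\begin{equation}\label{eq:formula}
h(\Q^x\,|\,\PP^x)=\frac12\,\E_{\Q^x}\left[\int_0^1\left\{\tr\big(b^{-1}a\big)(X_t)-d-\log\frac{\det a(X_t)}{\det b(X_t)}\right\}dt\right].
\end{equation}
\end{itemize}
\end{thm}

Backhoff-Veraguas and Unterberger \cite[Theorem 1]{BaUn23} proved \eqref{eq:formula} for $d=1$, assuming in addition that both coefficients are $C^2$ with bounded derivatives. Benamou, Chazareix, Hoffmann, Loeper and Vialard \cite[Section 2.3]{BCHLV24} treat $C^2$ coefficients in $\R^d$ with a Brownian reference measure; they also admit smooth time dependence and a drift. Gaussian martingales and Black--Scholes models are computed in \cite{Ga91,BaBe24}.\footnote{The conjecture is also the subject of the thesis \cite{Ki25}, whose full text we have not been able to consult.} The proofs for diffusions use short-time expansions of the transition density. Such expansions are not available under Assumption \ref{assu}. We replace them by a time-averaged local limit theorem that is valid for all martingales.

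That tool also leads to our second main result, where nothing is assumed about $\Q\in\mathcal M^2$. The volatility may be path-dependent, unbounded or degenerate, and the quadratic variation may have a singular part. We say that a Borel set $\mathcal N\subset[1,\infty)$ has density one if $\mathrm{Leb}(\mathcal N\cap[1,N])/N\to1$ as $N\to\infty$.

\begin{thm}\label{thm:general}
For every $\Q\in\mathcal M^2$ there is a set $\mathcal N\subset[1,\infty)$ of density one with the following properties.
\begin{itemize}
\item[(i)] In $[0,\infty]$ we have
$$\lim_{n\to\infty,\ n\in\mathcal N}h_n(\Q\,|\,\W)=\liminf_{n\to\infty,\ n\in\R}h_n(\Q\,|\,\W)=G(\Q).$$
\item[(ii)] If $\qv X$ is absolutely continuous $\Q$-a.s., then for every $b$ and $(\PP^y)$ as in Assumption \ref{assu},
$$\lim_{n\to\infty,\ n\in\mathcal N}h_n(\Q\,|\,\PP^x)=\E_\Q\left[\int_0^1F\big(b(X_t)^{-1}\Sigma_t\big)\,dt\right].$$
\end{itemize}
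\end{thm}

Thus Gantert's formula can fail along the integers only because the meshes $1,\frac12,\frac13,\dots$ are exceptional for the martingale at hand. The proofs also identify the limit of the log-likelihood itself. For smooth scalar diffusions and $b\equiv1$, an almost sure version along dyadic grids is \cite[Proposition 1]{BaUn23}.

\begin{cor}\label{cor}
Under Assumption \ref{assu}, as $n\to\infty$,
$$\frac1n\log\frac{d\Q^x}{d\PP^x}\Big\vert_{\mathcal F^n}\longrightarrow\int_0^1F\big(b(X_t)^{-1}\Sigma_t\big)\,dt\qquad\text{in }L^1(\Q^x).$$
The same holds along $\mathcal N$ with $\Q^x$ replaced by any $\Q$ as in Theorem \ref{thm:general}(ii) with $G(\Q)<\infty$.
\end{cor}

We finally turn to the hypotheses of Theorem \ref{thm:diff}. Time-homogeneity cannot simply be dropped, since Fabes and Kenig \cite{FaKe81} constructed a continuous, bounded, uniformly elliptic $a(t,y)$ on the line whose transition law at a fixed time is singular. Our last result shows that the lower bound on $a$ cannot be weakened to positivity. It disproves the conjecture in the time-homogeneous form displayed in \cite{BaUn23}.

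\begin{propo}\label{prop:counter}
Let $d=1$ and $x=0$. For every $\varepsilon>0$ there is a $C^\infty$ function $\sigma\colon\R\to(0,1]$ such that the law $\Q$ of the solution to $dM_t=\sigma(M_t)\,dB_t$, $M_0=0$, satisfies $G(\Q)\leq\varepsilon$, while $h_n(\Q\,|\,\W)=\infty$ for every integer $n$.
\end{propo}

\section{Proof of Theorem \ref{thm:diff}}\label{sec:diff}

Appending an independent Brownian coordinate to all processes changes none of the quantities in the two theorems and the corollary. Until Section \ref{sec:counter} we therefore assume $d\geq2$, as some of our references do. Constants $c,C>0$ may change from line to line and, unless indicated otherwise, depend only on $d$ and $\delta$. We denote by $\gamma_A$ the centred Gaussian density with covariance $A$, put $\gamma\coloneqq\gamma_I$, and identify densities with measures. Looking at eigenvalues shows that, for positive semidefinite $A$,
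\begin{equation}\label{eq:elem}
\tr A\leq4F(A)+2d,\qquad-\log\det A\leq2F(A)+d,\qquad|A-I|\leq C\big(F(A)+\sqrt{F(A)}\big).
\end{equation}

Let $Y$ be a continuous square-integrable martingale in $\R^d$ with $Y_0=0$, and let $\alpha$ be the density of the absolutely continuous part of $\qv Y$. Define $G(Y)$ by the same expression as $G(\Q)$. We use two classical results. The first is Krylov's estimate \cite[Lemma 4.1]{Kr20}: for Borel $f\geq0$,
\begin{equation}\label{eq:krylov}
\E\int_0^T(\det\alpha_t)^{\frac1{d+1}}f(t,Y_t)\,dt\leq C\big(\E\tr\qv Y_T\big)^{\frac d{2d+2}}\,\|f\|_{L^{d+1}(\R^{1+d})}.
\end{equation}
(In the notation of that lemma, take $A_t=t+\tr\qv Y_t$ and $r_t=dt/dA_t$.) The second is that the parabolic singular integrals $T_{ij}=\partial_i\partial_j(\partial_t-\frac12\Delta)^{-1}$ are of weak type $(1,1)$, see \cite{FaRi66} and \cite[Chapter I, \S5]{St93}:
\begin{equation}\label{eq:weak}
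\mathrm{Leb}\{|T_{ij}g|>r\}\leq C\|g\|_{1}/r,\qquad g\in L^1\cap L^2(\R^{1+d}),\ r>0.
\end{equation}

Here is the local limit theorem. The idea of obtaining strong convergence from a weak type bound and positivity is borrowed from geometric measure theory, where it appears in Allard's strong constancy lemma and in \cite{DeRi16}. Put $D\coloneqq(0,1)\times\R^d$ and $\Gamma(t,y)\coloneqq\gamma_{tI}(y)$.

\begin{lem}\label{lem:llt}
If $G(Y)<\infty$, the measure $dt\,\mathcal L(Y_t)(dy)$ on $D$ has a density $q^Y$. Along any sequence of such martingales with $G(Y)\to0$, we have $q^Y\to\Gamma$ in $L^1(D)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:llt}]
If $G(Y)<\infty$ then $\det\alpha>0$ almost everywhere, so the density exists by \eqref{eq:krylov}. Define signed measures $\nu^{ij}$ on $[0,1]\times\R^d$ by
$$\int f\,d\nu^{ij}\coloneqq\E\int_0^1f(s,Y_s)\big(d\qv{Y^i,Y^j}_s-\delta_{ij}\,ds\big).$$
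By \eqref{eq:elem} their total variations are at most $C(G(Y)+\sqrt{G(Y)})$. Let $\phi\in C_c^\infty(\R^d)$ be a probability density. It\^o's formula for $s\mapsto(\gamma_{(t-s)I}*\phi)(y-Y_s)$ gives, for $(t,y)\in D$,
$$\E\phi(y-Y_t)-(\gamma_{tI}*\phi)(y)=\frac12\sum_{i,j}\int_{[0,t]\times\R^d}(\gamma_{(t-s)I}*\partial_i\partial_j\phi)(y-z)\,\nu^{ij}(ds,dz).$$
Extend both sides by zero to $t\leq0$ and convolve in time with a probability density $\psi\in C_c^\infty((0,1))$. With $\chi\coloneqq\psi\otimes\phi$ and $w\coloneqq(q^Y-\Gamma)\one_D$, this yields
$$w*\chi=\frac12\sum_{i,j}T_{ij}(\nu^{ij}*\chi)\qquad\text{on }D.$$
Here we used Duhamel's formula $T_{ij}g(t,\cdot)=\int_0^\infty\gamma_{uI}*\partial_i\partial_jg(t-u,\cdot)\,du$ for $g=\nu^{ij}*\chi$, which is smooth, has bounded integrable derivatives and is compactly supported in time. Apply \eqref{eq:weak} and let $\chi$ run through an approximate identity. Since $w*\chi\to w$ in $L^1$,
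$$\mathrm{Leb}\{|w|>r\}\leq C\big(G(Y)+\sqrt{G(Y)}\big)/r.$$
So $q^Y\to\Gamma$ in measure when $G(Y)\to0$. These are probability densities on $D$, and Scheff\'e's lemma concludes.
\end{proof}

For a time-homogeneous diffusion the average over time can be removed. Part (i) of the next lemma is a variant of estimates of Fabes and Stroock \cite{FaSt84} and Escauriaza \cite{Es00}.

\begin{lem}\label{lem:kernel}
Under Assumption \ref{assu}, the law of $\sqrt n(X_{1/n}-y)$ under $\PP^y$ has an almost everywhere positive density $p_n(y,\cdot)$. Moreover:
\begin{itemize}
\item[(i)] There is $\theta=\theta(d,\delta)\in(0,1)$ such that for all $n\geq 1$ and $y\in\R^d$,
$$\int\left\{\Big(\frac{p_n(y,z)}{\gamma(z)}\Big)^{1+\theta}+\Big(\frac{p_n(y,z)}{\gamma(z)}\Big)^{-\theta}\right\}\gamma(z)\,dz\leq C.$$
\item[(ii)] If $y$ is a Lebesgue point of $b$ and $|y_n-y|=O(n^{-1/2})$ as $n\to\infty$, then $p_n(y_n,\cdot)\to\gamma_{b(y)}$ in $L^1(\R^d)$.
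\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $P_t$ be the transition semigroup and $\mathbb B_r(y)$ the open ball of radius $r$ about $y$. We need three facts from Krylov--Safonov theory. For arbitrary Markov families as in Assumption \ref{assu} they are contained in \cite[Section 6 and Theorem 3.7]{Kr21}. There are $\beta,L>0$, depending only on $d$ and $\delta$, such that for bounded Borel $f\geq0$ and Borel $E\subset\mathbb B_1(y)$,
\begin{align}
P_sf(y)&\leq C\,P_{s+r^2}f(y')&&\text{if }0<r^2\leq s,\ |y-y'|\leq r/2,\label{eq:harnack}\\
|P_tf(y)-P_1f(y)|&\leq C(1-t)^\beta\|f\|_\infty&&\text{if }1/2\leq t\leq1,\label{eq:holder}\\
\E_{\PP^y}\int_0^\tau\one_E(X_t)\,dt&\geq c\,\mathrm{Leb}(E)^L,&&\tau\coloneqq\inf\{t:X_t\notin\mathbb B_1(y)\}.\label{eq:occ}
\end{align}
Chaining the Harnack inequality \eqref{eq:harnack} gives
\begin{equation}\label{eq:chain}
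P_sf(y)\leq C\,(t/s)^C\exp\Big(C\frac{|y-y'|^2}{t-s}\Big)P_tf(y'),\qquad0<s<t,\quad y,y'\in\R^d.
\end{equation}
Indeed, if $t\leq2s$ use $\lceil1+4|y-y'|^2/(t-s)\rceil$ equal steps. If $t>2s$, first pass from time $s$ to $t/2$ at the point $y$, at most doubling the time in each step.

(i) Assumption \ref{assu} is invariant under translations and Brownian scaling, so we may take $n=1$ and start at the origin. By \eqref{eq:chain} and \eqref{eq:krylov},
$$P_1f(0)\leq C\int_2^3P_tf(0)\,dt\leq C\|f\|_{L^{d+1}(\R^d)}.$$
Hence $X_1$ has a density $p$ with $\int p^{1+1/d}\leq C$. Also $X_1$ is sub-Gaussian, because $\qv X_1\leq I/\delta$. For small $\theta$ we obtain
$$\int p^{1+\theta}\gamma^{-\theta}\leq\Big(\int p^{1+2\theta}\Big)^{1/2}\Big(\int p\,\gamma^{-2\theta}\Big)^{1/2}\leq C.$$

For the negative power, take any $y\in\R^d$ and $E\subset\mathbb B_1(y)$ of positive measure, and put $\kappa\coloneqq\sup_{z\in\mathbb B_1(y)}\int_0^{1/2}P_t\one_E(z)\,dt$. By \eqref{eq:occ}, the Markov property and $\E_{\PP^y}\tau\leq1/\delta$,
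$$c\,\mathrm{Leb}(E)^L\leq\kappa\sum_{j\geq0}\PP^y(\tau>j/2)\leq C\kappa.$$
As $P_t\one_E\leq1$, there are $z\in\mathbb B_1(y)$ and $s\in[\kappa/4,1/2]$ with $P_s\one_E(z)\geq\kappa/2$. Now \eqref{eq:chain} provides constants $C_1,L_1$ such that
$$\int_Ep=P_1\one_E(0)\geq c\,e^{-C_1|y|^2}\,\mathrm{Leb}(E)^{L_1}.$$
For $E=\{z\in\mathbb B_1(y):e^{C_1|y|^2}p(z)<r\}$ this shows $\mathrm{Leb}(E)\leq Cr^{1/L_1}$. Thus $p>0$ a.e., and $\int_{\mathbb B_1(y)}p^{-\theta}\leq Ce^{\theta C_1|y|^2}$ for $\theta\leq1/(2L_1)$. On $\mathbb B_1(y)$ we have $\gamma\leq Ce^{-|y|^2/4}$. Summing over $y\in d^{-1}\mathbb Z^d$ gives $\int p^{-\theta}\gamma^{1+\theta}\leq C$ as soon as also $\theta C_1\leq1/8$.

(ii) Consider $Y^n_t\coloneqq\sqrt n(X_{t/n}-y_n)$ under $\PP^{y_n}$. Its quadratic variation has density $b(y_n+Y^n_t/\sqrt n)$. By \eqref{eq:krylov} and Chebyshev's inequality, for every $R>0$,
$$\E\int_0^1\big|b(y_n+Y^n_t/\sqrt n)-b(y)\big|\,dt\leq C\big\|b(y_n+\cdot/\sqrt n)-b(y)\big\|_{L^{d+1}(\mathbb B_R(0))}+\frac C{R^2}.$$
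The norm tends to zero since $b$ is bounded and $y$ is a Lebesgue point. Hence $G(b(y)^{-1/2}Y^n)\to0$, and Lemma \ref{lem:llt} gives $\int_0^1\|\mathcal L(Y^n_t)-\gamma_{tb(y)}\|_1\,dt\to0$. Estimate \eqref{eq:holder} applies to the rescaled family and to Brownian motion with covariance $b(y)$. So for $0<\varepsilon\leq1/2$,
$$\|p_n(y_n,\cdot)-\gamma_{b(y)}\|_1\leq\frac1\varepsilon\int_{1-\varepsilon}^1\|\mathcal L(Y^n_t)-\gamma_{tb(y)}\|_1\,dt+C\varepsilon^\beta.$$
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

We now fix notation for the grid. Let $\Q\in\mathcal M^2$ and $\E=\E_\Q$. Put $m\coloneqq\lfloor n\rfloor$ and $t_k\coloneqq k/n$. For $1\leq k\leq m$ let $\E_k$ denote conditional expectation given $\mathcal G_k\coloneqq\sigma(X_{t_0},\dots,X_{t_{k-1}})$, and set
$$Z_k\coloneqq\sqrt n\,(X_{t_k}-X_{t_{k-1}}),\qquad\mu_k\coloneqq\mathcal L(Z_k\,|\,\mathcal G_k),\qquad A_k\coloneqq n\,\E_k\big[\qv X_{t_k}-\qv X_{t_{k-1}}\big].$$
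Thus $\mu_k$ is centred with covariance $A_k$. We regard an array $(\xi_k)_{k\leq m}$ as a random variable on $[0,1]\times\mathcal C$ under $\bQ\coloneqq dt\otimes\Q$. It equals $\xi_k$ for $t\in(t_{k-1},t_k]$ and vanishes on $(t_m,1]$, an interval of length less than $1/n$. In particular $\bE\xi_k=\frac1n\sum_k\E\xi_k$. Convergence and uniform integrability of arrays refer to $\bQ$, as $n$ varies. As in \cite{Ga91,BaBe24}, the chain rule gives
\begin{equation}\label{eq:decomp}
h_n(\Q\,|\,\W)=\bE\,\HH(\mu_k\,|\,\gamma),\qquad\HH(\mu_k\,|\,\gamma)=F(A_k)+\HH(\mu_k\,|\,\gamma_{A_k}),
\end{equation}
where both sides of the second identity are infinite if $A_k$ is singular.

Call a process $K$ \emph{regular} if it is a bounded continuous function of $(t,X_{\cdot\wedge t})$. Predictable processes are Borel functions of this pair. Hence regular processes are dense among the predictable ones in $L^1$ of any finite measure on $[0,1]\times\mathcal C$, and by projecting we can keep their values in a given compact convex set. For regular $K$ let $K^n_k$ be the value of $K_{t_{k-1}}$ at the polygonal interpolation of $X$ along the grid. It is $\mathcal G_k$-measurable, and for every path
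\begin{equation}\label{eq:regular}
\max_{k\leq m}\ \sup_{t\in[t_{k-1},t_k]}|K^n_k-K_t|\to0.
\end{equation}

If $G(\Q)<\infty$, then by Lemma \ref{lem:llt} the point $X_t$ is $\bQ$-a.s.\ a Lebesgue point of $b$. Furthermore $\bQ(|X_t-X_{t_{k-1}}|>R/\sqrt n)\leq\E\tr\qv X_1/R^2$ for all $R$. So Lemma \ref{lem:kernel}(ii) and bounded convergence give
\begin{equation}\label{eq:local}
\bE\,\big\|p_n(X_{t_{k-1}},\cdot)-\gamma_{b(X_t)}\big\|_1\to0.
\end{equation}

The last lemma of this section passes from Wiener measure to the reference measure $\PP^x$.

\begin{lem}\label{lem:ref}
Let $\Q\in\mathcal M^2$ have absolutely continuous quadratic variation and $G(\Q)<\infty$. Let $n\to\infty$ along a sequence on which $h_n(\Q\,|\,\W)$ is finite and tends to $G(\Q)$. Then the arrays
$$\xi_k\coloneqq\log\frac{\mu_k(Z_k)}{p_n(X_{t_{k-1}},Z_k)}$$
are uniformly integrable, and $\E_k\xi_k\to F(b(X_t)^{-1}\Sigma_t)$ in $L^1(\bQ)$. In particular
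$$h_n(\Q\,|\,\PP^x)=\bE\xi_k\to\bE F\big(b(X_t)^{-1}\Sigma_t\big).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:ref}]
\emph{Step 1: covariances.} The maps $\Pi_n\colon\zeta\mapsto\big(n\E_k\int_{t_{k-1}}^{t_k}\zeta_t\,dt\big)_k$ are contractions of $L^1(\bQ)$ that fix the arrays $K^n_k$. By \eqref{eq:regular} and density, $\Pi_n\zeta\to\zeta$ in $L^1$ for every integrable predictable $\zeta$. In particular, in $L^1(\bQ)$,
$$A_k=(\Pi_n\Sigma)_k\to\Sigma_t,\qquad b_k\coloneqq(\Pi_nb(X))_k\to b(X_t).$$
By Jensen's inequality $0\leq F(A_k)\leq(\Pi_nF(\Sigma))_k$, so also $F(A_k)\to F(\Sigma_t)$ in $L^1$. The hypothesis and \eqref{eq:decomp} then give
\begin{equation}\label{eq:gauss}
\bE\,\HH(\mu_k\,|\,\gamma_{A_k})\to0,\qquad\HH(\mu_k\,|\,\gamma)\to F(\Sigma_t)\quad\text{in }L^1(\bQ).
\end{equation}
Next, $|Z_k|^2$ is uniformly integrable. To see this, write $Z_k=Z_k'+Z_k''$ with $Z'_k\coloneqq\sqrt n\int_{t_{k-1}}^{t_k}\one_{\{\tr\Sigma_t\leq R\}}\,dX_t$. Then $\bE|Z_k'|^4\leq CR^2$ by the BDG inequality, while $\bE|Z''_k|^2\leq\bE[\tr\Sigma_t\,\one_{\{\tr\Sigma_t>R\}}]$ is small for large $R$, uniformly in $n$.

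\emph{Step 2: the numerator.} Let $\ell_k\coloneqq\log(\mu_k/\gamma)(Z_k)$. For any nonnegative $\mathcal G_k$-measurable random functions $\varphi_k$,
\begin{equation}\label{eq:transfer}
\bE\big[e^{-\ell_k}\varphi_k(Z_k)\big]\leq\bE\int\varphi_k\,\gamma.
\end{equation}
The choice $\varphi_k=1$ shows that $\ell_k^-$ is uniformly integrable. By \eqref{eq:elem},
$$\ell_k\leq\log(\mu_k/\gamma_{A_k})(Z_k)+\tfrac12|Z_k|^2+F(A_k)+\tfrac d2.$$
Pinsker's inequality implies $\int f|\log(f/g)|\leq\HH(f|g)+\sqrt{2\HH(f|g)}$ for probability densities $f,g$. So the first term on the right tends to zero in $L^1$, by \eqref{eq:gauss}. Together with Step 1, this shows that $\ell_k$ is uniformly integrable.

\emph{Step 3: the denominator.} Put
$$u_k\coloneqq\log\frac{p_n(X_{t_{k-1}},Z_k)}{\gamma(Z_k)},\qquad v_k\coloneqq\log\frac{\gamma_{b_k}(Z_k)}{\gamma(Z_k)}.$$
By \eqref{eq:transfer} and Lemma \ref{lem:kernel}(i) we have $\bE e^{\theta|u_k|-\ell_k}\leq C$. Since $\theta|u_k|\leq\ell_k^++(\theta|u_k|-\ell_k)^+$, the array $u_k$ is uniformly integrable. So is $v_k$, because $|v_k|\leq C(1+|Z_k|^2)$. From \eqref{eq:transfer}, \eqref{eq:local} and $b_k\to b(X_t)$ we get
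$$\bE\big[e^{v_k-\ell_k}|e^{u_k-v_k}-1|\big]\leq\bE\,\big\|p_n(X_{t_{k-1}},\cdot)-\gamma_{b_k}\big\|_1\to0.$$
As $v_k-\ell_k$ is bounded in $L^1$, it follows that $u_k-v_k\to0$ in measure, and hence in $L^1$.

We conclude that $\xi_k=\ell_k-u_k$ is uniformly integrable and that, up to an error vanishing in $L^1$, $\E_k\xi_k$ equals
$$\E_k[\ell_k-v_k]=\HH(\mu_k\,|\,\gamma)-\tfrac12\big\{\tr A_k-\tr(b_k^{-1}A_k)-\log\det b_k\big\}.$$
By Step 1 this converges in $L^1$ to $F(b(X_t)^{-1}\Sigma_t)$. The last assertion follows from $\log\frac{d\Q}{d\PP^x}\vert_{\mathcal F^n}=\sum_k\xi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Take $\Q=\Q^x$, so that $\Sigma_t=a(X_t)$ and $G(\Q)<\infty$. Let $q_n$ be the densities of Lemma \ref{lem:kernel} for the family $(\Q^y)$. By the Markov property $\mu_k=q_n(X_{t_{k-1}},\cdot)$, and \eqref{eq:local} for this family reads $\bE\|\mu_k-\gamma_{a(X_t)}\|_1\to0$.

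Consider the set of probability densities $f$ with $\int(f/\gamma)^{1+\theta}\gamma\leq C$. It contains $\mu_k$ by Lemma \ref{lem:kernel}(i), and $\bQ$-a.s.\ it contains $\gamma_{a(X_t)}$ by Fatou's lemma. On this set $f\mapsto\HH(f\,|\,\gamma)$ is bounded and uniformly continuous in $L^1$. Indeed, truncating $\log(f/\gamma)$ at $\pm R$ gives an $L^1$-Lipschitz functional, with an error that vanishes uniformly as $R\to\infty$. Therefore, as $n\to\infty$ through the reals,
$$h_n(\Q^x\,|\,\W)=\bE\,\HH(\mu_k\,|\,\gamma)\to\bE\,\HH(\gamma_{a(X_t)}\,|\,\gamma)=G(\Q^x).$$
Lemma \ref{lem:ref} now applies along every sequence $n\to\infty$ and gives both assertions.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

We keep the notation of Section \ref{sec:diff}. For a law with finite second moment, or a random vector with that law, let $S=-\int f\log f\in[-\infty,\infty)$ be the differential entropy of its density $f$, with $S=-\infty$ if there is no density. We first strengthen Lemma \ref{lem:llt} to a bound on entropies. The bound is affine in $G$, which will allow us to apply it conditionally and then take expectations.

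\begin{lem}\label{lem:entropy}
For every $\varepsilon>0$ there is $C_\varepsilon=C(\varepsilon,d)$ such that every continuous square-integrable martingale $Y$ with $Y_0=0$ satisfies
$$\int_0^1\Big|S(Y_t)-\frac d2\log(2\pi et)\Big|\,dt\leq\varepsilon+C_\varepsilon G(Y).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
We may assume $G\coloneqq G(Y)<\infty$. Write $q=q^Y$, let $\bE$ include integration over $t\in(0,1)$, and put
$$U\coloneqq\log^+\big(q(t,Y_t)\det\alpha_t\big),\qquad U'\coloneqq\log^+\big(e^{-|Y_t|}/q(t,Y_t)\big).$$
By \eqref{eq:elem} we have $\E\tr\qv Y_1\leq4G+2d$. Apply \eqref{eq:krylov} to $f=q^{1/(d+1)}\one_D$, which has norm one. This gives $\bE e^{U/(d+1)}\leq C(1+G)$. Since $q$ is the density of $(t,Y_t)$, also $\bE e^{U'}\leq1+\int e^{-|y|}dy$. Using \eqref{eq:elem} once more,
$$|\log q(t,Y_t)|\leq2F(\alpha_t)+\Xi,\qquad\Xi\coloneqq U+U'+|Y_t|+d,\qquad\bE\,\Xi^2\leq C(1+G).$$
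Consequently, for $R\geq1$,
$$\int_Dq\,\big(|\log q|-R\big)^+\leq2G+C(1+G)/R.$$
Taking Brownian motion for $Y$, the same holds for $\Gamma$ with $G=0$. The function $r\mapsto r\,((\log r\wedge R)\vee(-R))$ is $(R+1)$-Lipschitz, so
$$\|q\log q-\Gamma\log\Gamma\|_{L^1(D)}\leq(R+1)\|q-\Gamma\|_{L^1(D)}+2G+C(1+G)/R.$$
The left side dominates the integral in the statement. Choose $R$ with $C/R\leq\varepsilon/2$. By Lemma \ref{lem:llt} there is $G_0=G_0(\varepsilon,d)>0$ such that the first term on the right is at most $\varepsilon/2$ if $G\leq G_0$. If $G>G_0$, that term is at most $2(R+1)G/G_0$.
\end{proof}

From now on $\Q\in\mathcal M^2$ is fixed. Put $V\coloneqq\E\tr\qv X_1$ and $\Lambda\coloneqq\bE\log\det\Sigma_t\in[-\infty,\infty)$, so that $2G(\Q)=V-d-\Lambda$. For positive definite $K$ and positive semidefinite $A$, the inequality $F(KA)\geq0$ reads
\begin{equation}\label{eq:fenchel}
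\log\det A\leq\tr(KA)-\log\det K-d.
\end{equation}
Let $\mathcal K$ be the set of regular processes with values in the symmetric matrices and with eigenvalues bounded below by a positive constant. Define
$$J(K)\coloneqq\E\left[\int_0^1\tr\big(K_t\,d\qv X_t\big)-\int_0^1(\log\det K_t+d)\,dt\right].$$

\begin{lem}\label{lem:dual}
We have $\inf_{K\in\mathcal K}J(K)=\Lambda$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
By \eqref{eq:fenchel}, $J(K)\geq\Lambda$. Let $O$ be the predictable set on which $j(\qv X_t-\qv X_{t-1/j})$ has a finite limit as $j\to\infty$. By the differentiation theorems for monotone functions, almost every section of $O$ has full Lebesgue measure and is null for $d\tr\qv X^\perp$, and the limit is a version of $\Sigma$. For $R>1$ let $\varphi(r)\coloneqq(r^{-1}\wedge R)\vee R^{-1}$. Then
$$r\varphi(r)-\log\varphi(r)-1\leq\log(r\vee R^{-1})+r/R,\qquad r\geq0.$$
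Define $K^R\coloneqq\varphi(\Sigma)$ on $O$ and $K^R\coloneqq I/R$ elsewhere. If $r_1,\dots,r_d$ are the eigenvalues of $\Sigma_t$, we obtain
$$J(K^R)\leq\bE\sum_i\log(r_i\vee R^{-1})+V/R,$$
and the right side decreases to $\Lambda$ as $R\to\infty$. Finally, approximate $K^R$ in $L^1$ of the finite measure $\Q(d\omega)(dt+d\tr\qv X_t)$ by regular processes with eigenvalues in $[1/R,R]$. Along this approximation $J$ converges to $J(K^R)$.
\end{proof}

Suppose that $G(\Q)<\infty$. Let $\lambda\in L^1(0,1)$ be a finite Borel version of $t\mapsto\E\log\det\Sigma_t$. For $s<t$ put\footnote{The function $S(s,t)$ is Borel. It equals $\frac d2\log2\pi+\frac12\E|X_t|^2-\HH\big(\mathcal L(X_{\cdot\wedge s},X_t)\,|\,\mathcal L(X_{\cdot\wedge s})\otimes\gamma\big)$, and relative entropy is jointly lower semicontinuous. For the same reason $n\mapsto h_n(\Q\,|\,\W)$ is Borel.}
\begin{align*}
S(s,t)&\coloneqq\E\,S\big(\mathcal L(X_t\,|\,\mathcal F_s)\big),\\
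\Theta(s,t)&\coloneqq\Big|S(s,t)-\frac d2\log\big(2\pi e(t-s)\big)-\frac12\lambda(t)\Big|+|\lambda(t)-\lambda(s)|.
\end{align*}
The next lemma says that, on average over nearby pairs of times, conditional entropies are asymptotically those of Gaussian laws.

\begin{lem}\label{lem:two}
Let $G(\Q)<\infty$ and $\Phi_\rho(t)\coloneqq\int_{(t-\rho)^+}^t\Theta(s,t)\,ds$. Then $\int_0^1\Phi_\rho(t)\,dt=o(\rho)$ as $\rho\to0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Continue $X$ after time $1$ with independent Brownian increments, so that $\lambda=0$ there. For $s\in[0,1]$ and $\rho\in(0,1)$ set
$$A^\rho_s\coloneqq\frac1\rho\E\big[\qv X_{s+\rho}-\qv X_s\,\big|\,\mathcal F_s\big],\qquad\lambda_\rho(s)\coloneqq\frac1\rho\int_s^{s+\rho}\lambda(t)\,dt,\qquad g_\rho(s)\coloneqq\E\log\det A^\rho_s-\lambda_\rho(s).$$
By Jensen's inequality $g_\rho\geq0$, and in particular $A_s^\rho$ is a.s.\ invertible. For $K\in\mathcal K$, inequality \eqref{eq:fenchel} gives
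$$\int_0^1\E\log\det A^\rho_s\,ds\leq\E\int_0^1\Big\{\frac1\rho\tr\big(K_s(\qv X_{s+\rho}-\qv X_s)\big)-\log\det K_s-d\Big\}\,ds.$$
By Fubini's theorem and dominated convergence, the right side tends to $J(K)$ as $\rho\to0$. Since $\int_0^1\lambda_\rho\to\Lambda$, Lemma \ref{lem:dual} yields
\begin{equation}\label{eq:gap}
\int_0^1g_\rho(s)\,ds\to0.
\end{equation}

Fix $s$. Under almost every regular conditional law given $\mathcal F_s$, the process
$$Y_u\coloneqq(\rho A^\rho_s)^{-1/2}(X_{s+\rho u}-X_s),\qquad u\in[0,1],$$
is a continuous square-integrable martingale, and $\tr\qv Y_1$ has mean $d$. Computed under this law,
\begin{align*}
2G(Y)&=\log\det A^\rho_s-\E\Big[\frac1\rho\int_s^{s+\rho}\log\det\Sigma_t\,dt\,\Big|\,\mathcal F_s\Big],\\
S(Y_u)&=S\big(\mathcal L(X_{s+\rho u}\,|\,\mathcal F_s)\big)-\frac d2\log\rho-\frac12\log\det A^\rho_s.
\end{align*}
Apply Lemma \ref{lem:entropy} and take expectations:
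$$\int_0^1\Big|S(s,s+\rho u)-\frac d2\log(2\pi e\rho u)-\frac{\lambda_\rho(s)+g_\rho(s)}2\Big|\,du\leq\varepsilon+\frac{C_\varepsilon}2g_\rho(s).$$
Integrating over $s$ and using the triangle inequality, we arrive at
$$\frac1\rho\int_0^1\Phi_\rho\leq\int_0^1\!\!\int_0^1\Theta(s,s+\rho u)\,du\,ds\leq\varepsilon+\frac{C_\varepsilon+1}2\int_0^1g_\rho+2\int_0^1\!\!\int_0^1|\lambda(s+\rho u)-\lambda(s)|\,du\,ds.$$
The last two terms vanish as $\rho\to0$, by \eqref{eq:gap} and the continuity of translations in $L^1$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $h_n=h_n(\Q\,|\,\W)$ and $G=G(\Q)$.

\emph{Step 1: lower bound.} This is the inequality of Gantert and F\"ollmer, which we need for real $n$. For $K\in\mathcal K$, \eqref{eq:decomp} and \eqref{eq:fenchel} give
$$2h_n\geq2\bE F(A_k)\geq\E\sum_{k=1}^m\Big\{\tr\big((I-K^n_k)(\qv X_{t_k}-\qv X_{t_{k-1}})\big)+\frac1n\log\det K^n_k\Big\}.$$
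By \eqref{eq:regular} and dominated convergence the right side tends to $V-d-J(K)$. Lemma \ref{lem:dual} shows that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty,\ n\in\R}h_n\geq G.
\end{equation}
If $G=\infty$, this proves (i) with $\mathcal N=[1,\infty)$. In Steps 2 and 3 we assume $G<\infty$.

\emph{Step 2: upper bound for a given mesh.} Even as $n$ varies, the pairs $(t_{k-1},t_k)$ form a null set in the plane, so Lemma \ref{lem:two} does not apply to them directly. We get around this by conditioning at slightly later times. Let $\eta\in(0,1)$ and $s\in(t_{k-1},t_{k-1}+\eta/n)$. Conditioning decreases entropy and $\mathcal G_k\subset\mathcal F_s$, so
$$\E S(\mu_k)\geq S(s,t_k)+\frac d2\log n\geq\frac d2\log\big(2\pi e(1-\eta)\big)+\frac12\lambda(t_k)-\Theta(s,t_k).$$
Average this over $s$, and use $\lambda(t_k)\geq n\int_{t_{k-1}}^{t_k}\{\lambda(s)-\Theta(s,t_k)\}\,ds$. Insert the result in
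$$\E\,\HH(\mu_k\,|\,\gamma)=\frac d2\log2\pi+\frac12\E|Z_k|^2-\E S(\mu_k)$$
and sum over $k$. With $\mathcal E(n)\coloneqq\sum_{k\leq n}\Phi_{1/n}(k/n)$ we obtain
$$h_n\leq\frac12\Big\{\E\tr\qv X_{t_m}-d\cdot t_m-\int_0^{t_m}\lambda(t)\,dt\Big\}-\frac d2\log(1-\eta)+\frac2\eta\,\mathcal E(n).$$
The first term equals $\E[\int_0^{t_m}F(\Sigma_t)\,dt+\frac12\tr\qv X^\perp_{t_m}]\leq G$. Hence
\begin{equation}\label{eq:upper}
(h_n-G)^+\leq-\frac d2\log(1-\eta)+\frac2\eta\,\mathcal E(n).
\end{equation}

\emph{Step 3: averaging over the mesh.} For $n\geq N$ we have $\Phi_{1/n}\leq\Phi_{1/N}$. Substitute $t=k/n$ in the $k$-th term of $\mathcal E(n)$ to get
$$\frac1N\int_N^{2N}\mathcal E(n)\,dn\leq\frac1N\int_0^1\Phi_{1/N}(t)\sum_{1\leq k\leq2Nt}\frac k{t^2}\,dt\leq4N\int_0^1\Phi_{1/N}(t)\,dt.$$
This tends to zero by Lemma \ref{lem:two}. Since $\eta$ is arbitrary, \eqref{eq:upper} and \eqref{eq:lower} imply
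$$\varepsilon_N\coloneqq\frac1N\int_N^{2N}|h_n-G|\,dn\to0\qquad\text{as }N\to\infty.$$
Define
$$\mathcal N\coloneqq\bigcup_{j\geq0}\big\{n\in[2^j,2^{j+1}):|h_n-G|\leq\sqrt{\varepsilon_{2^j}}\big\}.$$
By Markov's inequality $\mathcal N$ misses a proportion at most $\sqrt{\varepsilon_{2^j}}$ of the $j$-th block, so it has density one. Along it $h_n\to G$. Together with \eqref{eq:lower} this proves (i).

\emph{Step 4: part (ii).} If $G<\infty$, apply Lemma \ref{lem:ref} to sequences in $\mathcal N$. If $G=\infty$, then $\Lambda=-\infty$ and the right side in (ii) is infinite. Let $\Psi\coloneqq\frac{d\PP^x}{d\W}\vert_{\mathcal F^n}$. Lemma \ref{lem:kernel}(i) and the Markov property give $\E_{\PP^x}\Psi^\theta\leq C^m$. Whenever $h_n(\Q\,|\,\PP^x)$ is finite, the entropy inequality yields $\theta\,\E\log\Psi\leq\HH(\Q\,|\,\PP^x)\vert_{\mathcal F^n}+m\log C$, and so
$$h_n(\Q\,|\,\W)\leq(1+1/\theta)\,h_n(\Q\,|\,\PP^x)+C.$$
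By \eqref{eq:lower} it follows that $h_n(\Q\,|\,\PP^x)\to\infty$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases we have verified the hypothesis of Lemma \ref{lem:ref} along every admissible sequence $n\to\infty$. The normalized log-likelihood is $\frac1n\sum_k\xi_k$. By that lemma, $\frac1n\sum_k\E_k\xi_k$ converges in $L^1(\Q)$ to the asserted limit. Split $\xi_k$ according to whether $|\xi_k|\leq R$, and use the orthogonality of martingale differences for the bounded part. This gives
$$\E\Big|\frac1n\sum_{k=1}^m(\xi_k-\E_k\xi_k)\Big|\leq\frac R{\sqrt n}+2\,\bE\big[|\xi_k|\one_{\{|\xi_k|>R\}}\big].$$
By uniform integrability the right side vanishes when $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:counter}}\label{sec:counter}

We slow down a Brownian motion on a sequence of short and remote intervals. Each of them is far more likely to be occupied at time $1$ than at a uniformly chosen time in $[0,1]$.

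\begin{proof}[Proof of Proposition \ref{prop:counter}]
For smooth $w\geq0$ let $T^w$ be the inverse of $u\mapsto\int_0^u(1+w(B_s))\,ds$. Then $M^w_t\coloneqq B_{T^w(t)}$ is a martingale diffusion with coefficient $\sigma=(1+w)^{-1/2}$. Note that $T^w(1)\leq1$ and that $T^w$ decreases when $w$ increases. For compactly supported $w$ let $q^w_t$ be the density of $M^w_t$, and put
$$k^w\coloneqq\frac{q_1^w}{1+w},\qquad g^w\coloneqq\int_0^1q^w_t\,dt.$$
We need two properties of these functions.

(a) \emph{The functions $k^w$ are bounded in the Sobolev space $H^1(\R)$, uniformly in $w$.} The semigroup $P_t$ of $M^w$ is self-adjoint on $L^2_w\coloneqq L^2((1+w)\,dy)$, with Dirichlet form $\frac12\int|f'|^2dy$. The spectral theorem and $w\geq0$ give $\|P_{1/2}f\|_{H^1}\leq C\|f\|_{L^2_w}$ with a universal constant. By the Sobolev embedding $|P_{1/2}f(0)|\leq C\|f\|_{L^2_w}$, which means that $q^w_{1/2}/(1+w)$ has norm at most $C$ in $L^2_w$. By symmetry $k^w=P_{1/2}\big(q^w_{1/2}/(1+w)\big)$, and (a) follows. In particular the $k^w$ are uniformly bounded and equicontinuous.

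(b) \emph{For fixed $w$ we have $k^w>0$, and $g^w(y)/k^w(y)\to0$ as $y\to\infty$.} By \cite[Lemma 1]{BaUn23}, for $t\leq 1$ the density $q_t^w(y)$ lies between two positive multiples of $t^{-1/2}e^{-\zeta(y)^2/2t}$, where $\zeta(y)=\int_0^y\sqrt{1+w}$ and the multiples depend only on $w$. It remains to note that $\int_0^1t^{-1/2}e^{-\zeta^2(1/t-1)/2}\,dt\to0$ as $\zeta\to\infty$.

Let $\psi(r)\coloneqq(1+r)\log(1+r)$. We construct nonnegative $v_1,v_2,\ldots\in C_c^\infty(\R)$ inductively, writing $w_j\coloneqq v_1+\dots+v_j$ and $w_0\coloneqq0$. Given $w_{j-1}$, use (b) to choose $R_j\geq j$ to the right of its support such that
\begin{equation}\label{eq:choice}
g^{w_{j-1}}\leq2^{-j}\varepsilon\,k^{w_{j-1}}\ \text{ on }(R_j,\infty),\qquad\|\log(1+w_{j-1})\|_\infty\,\mathrm{Prob}\Big(\max_{[0,1]}B\geq R_j\Big)\leq\frac12.
\end{equation}
For $r\in(0,1)$ take a smooth $v\geq0$ supported within distance $r$ of $R_j+1$, normalized by $\int\psi(v)k^{w_{j-1}}=2$. As $r\to0$ the integral $\int\psi(v)$ stays bounded. Since $\psi$ is superlinear and the support shrinks, $\int v\to0$. Brownian local time at time $1$ is a.s.\ bounded, so $M_1^{w_{j-1}+v}\to M_1^{w_{j-1}}$ a.s. This weak convergence and (a) imply that $k^{w_{j-1}+v}\to k^{w_{j-1}}$ locally uniformly. Therefore
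$$\E\log\big(1+v(M_1^{w_{j-1}+v})\big)=\int\psi(v)\,k^{w_{j-1}+v}\to2.$$
Let $v_j$ be such a $v$ for which this expectation is at least $1$ and $\int v\leq2^{-j}$.

The supports of the $v_j$ are disjoint and escape to infinity, so $w\coloneqq\sum_jv_j$ is smooth, and $\int w\leq1$. Let $\Q$ be the law of $M^w$. By the time change and \eqref{eq:choice},
\begin{align*}
\E\int_0^1\log\big(1+v_j(M^w_t)\big)\,dt&=\E\int_0^{T^w(1)}\psi(v_j(B_u))\,du\\
&\leq\E\int_0^{T^{w_{j-1}}(1)}\psi(v_j(B_u))\,du=\int\psi(v_j)\,g^{w_{j-1}}\leq2^{1-j}\varepsilon.
\end{align*}
Since $F(\sigma^2)\leq\frac12\log(1+w)=\frac12\sum_j\log(1+v_j)$, we get $G(\Q)\leq\varepsilon$.

On the other hand $M^w_1=M_1^{w_j}$ unless $\max_{[0,1]}B\geq R_{j+1}$. By \eqref{eq:choice} this gives $\E\log(1+v_j(M^w_1))\geq\frac12$ for every $j$. Summing over $j$ and using the entropy inequality,
$$\infty=\E\log\big(1+w(M_1^w)\big)\leq\HH\big(\mathcal L(M_1^w)\,|\,\gamma\big)+\log\int(1+w)\,\gamma.$$
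The last integral is finite, so $\HH(\mathcal L(M_1^w)\,|\,\gamma)=\infty$. For integer $n$ the variable $X_1$ is $\mathcal F^n$-measurable, and hence $h_n(\Q\,|\,\W)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaBe24} J.~Backhoff and E.~K. Bellotto. Multidimensional specific relative entropy between continuous martingales. arXiv:2411.11408, 2024.

\bibitem{BaBei24} J.~Backhoff-Veraguas and M.~Beiglb\"ock. The most exciting game. \emph{Electron. Commun. Probab.} 29, no.~6, 2024.

\bibitem{BaUn23} J.~Backhoff-Veraguas and C.~Unterberger. On the specific relative entropy between martingale diffusions on the line. \emph{Electron. Commun. Probab.} 28, 2023. Numbering as in arXiv:2207.03312.

\bibitem{BCHLV24} J.-D. Benamou, G.~Chazareix, M.~Hoffmann, G.~Loeper and F.-X. Vialard. Entropic semi-martingale optimal transport. arXiv:2408.09361, 2024.

\bibitem{DeRi16} G.~De Philippis and F.~Rindler. On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} 184, 2016.

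\bibitem{Es00} L.~Escauriaza. Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form. \emph{Comm. Partial Differential Equations} 25, 2000.

\bibitem{FaKe81} E.~B. Fabes and C.~E. Kenig. Examples of singular parabolic measures and singular transition probability densities. \emph{Duke Math. J.} 48, 1981.

\bibitem{FaRi66} E.~B. Fabes and N.~M. Rivi\`ere. Singular integrals with mixed homogeneity. \emph{Studia Math.} 27, 1966.

\bibitem{FaSt84} E.~B. Fabes and D.~W. Stroock. The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.} 51, 1984.

\bibitem{Fo22a} H.~F\"ollmer. Doob decomposition, Dirichlet processes, and entropies on Wiener space. In \emph{Dirichlet Forms and Related Topics}. Springer, 2022.

\bibitem{Fo22} H.~F\"ollmer. Optimal couplings on Wiener space and an extension of Talagrand's transport inequality. In \emph{Stochastic Analysis, Filtering, and Stochastic Optimization}. Springer, 2022.

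\bibitem{Ga91} N.~Gantert. \emph{Einige grosse Abweichungen der Brownschen Bewegung}. Doctoral thesis, Universit\"at Bonn, 1991.

\bibitem{Ki25} G.~Kirchner. \emph{Specific Relative Entropy and the Gantert Conjecture}. Master's thesis, University of Vienna, 2025.

\bibitem{Kr73} N.~V. Krylov. On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes. \emph{Math. USSR-Izv.} 7, 1973.

\bibitem{Kr20} N.~V. Krylov. On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$. \emph{Ukrainian Math. J.} 72, 2021. Numbering as in arXiv:2005.08831.

\bibitem{Kr21} N.~V. Krylov. On diffusion processes with drift in $L_d$. \emph{Probab. Theory Related Fields} 179, 2021. Numbering as in arXiv:2001.04950.

\bibitem{Na97} N.~Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24, 1997.

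\bibitem{St93} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
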